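# The topology of the dual of a complex Ol'shanskiĭ semigroup

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $G$ be a connected Lie group with Lie algebra $\mathfrak g$, and let $S=G\,\mathrm{Exp}(iW)$ be the complex Ol'shanskiĭ semigroup of a non-empty open convex invariant elliptic cone $W\subseteq\mathfrak g$. Its irreducible holomorphic representations are the analytic continuations of the unitary highest weight representations of $G$. The dual $\hat S$ is therefore a subset of $\hat G$, parametrized by a set $HW$ of highest weights. For an absolute value $\alpha$, the $\alpha$-bounded part $\hat S_\alpha$ is the spectrum of a $C^*$-algebra $C_h^*(S,\alpha)$. It carries the hull-kernel topology, the topology induced from $\hat G$, and the euclidean topology of the highest weights.

Krötz [Kr00, Th. II.29] proved that
$$\mathcal T_{hk}^\alpha\subseteq\mathcal T_G^\alpha\subseteq\mathcal T_e^\alpha ,$$
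with equality if $\mathrm{Ad}(G)$ is closed and $\alpha$ is generic. Here generic means that every $\alpha$-bounded highest weight module is a generalized Verma module. The first inclusion is always an equality, because $C_h^*(S,\alpha)$ is a quotient of $C^*(G)$ (Neeb [Ne08]). These results do not say what the topology is when it is not euclidean.

We determine it for every $G$ and every $\alpha$, and also on all of $\hat S$, where unbounded sequences of highest weights can converge (Theorems III.4 and III.5). There are exactly two ways in which it departs from the euclidean topology.

* In a hermitian simple ideal, a ray of irreducible generalized Verma modules reaches its first reduction point $\lambda$. There are then precisely two limits, $\lambda$ and an explicit weight $\lambda'$.
* The central character degenerates on a part of the nilradical. The oscillator representation of that part then splits off and has to be decomposed under a reductive subalgebra.

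It follows that
$$\mathcal T_{hk}^\alpha=\mathcal T_e^\alpha\iff \hat S_\alpha\text{ is Hausdorff}\iff C_h^*(S,\alpha)\text{ has continuous trace},$$
and we give a necessary and sufficient condition for this in terms of highest weights (Theorem III.6). In particular, Krötz's hypothesis on $\mathrm{Ad}(G)$ is superfluous, while genericity is necessary if $G$ is simply connected and $W$ contains no affine line. For simply connected hermitian simple groups we also identify $C_h^*(S,\alpha)$ for all $\alpha$. We do not determine the boundary of $\hat S$ in $\hat G$.

Reading limit sets off limits of characters is an idea of Fell [Fe60] and Miličić [Mi73]. The dual topology of $\mathrm{SL}(2,\mathbb R)$ is described in [Mi71], and that of $U(n)\ltimes H_n$ by Elloumi, Günther and Ludwig [EGL17]. Our convergence criterion imitates the description of almost invariant vectors by a Laplacian. The algebraic input is the classification of Enright–Howe–Wallach and Jakobsen, the Dirac inequality as used in [PPST23], and Neeb's metaplectic factorization.

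## I. Limits of highest weight modules

### Notation

As in [Kr00], fix a compactly embedded Cartan subalgebra $\mathfrak t$, a maximal compactly embedded subalgebra $\mathfrak k\supseteq\mathfrak t$, and a $\mathfrak k$-adapted positive system $\Delta^+$ with $C_{\min}\subseteq\overline W\cap\mathfrak t\subseteq C_{\max}$. Let $\mathfrak n^\pm$ be the sums of the positive and negative root spaces, and $\mathfrak p^\pm$ their non-compact parts. Put $Y^*=-\overline Y$ and $Q=\mathbb N_0[\Delta^+]$. Choose $X_0\in W\cap\mathfrak t$ with $\delta(iX_0)>0$ for all $\delta\in\Delta^+$. Bounded subsets of $Q$ are finite.

We write $L(\lambda)$ for the irreducible module of highest weight $\lambda$ and $F(\lambda)$ for its top $\mathfrak k$-type. We put $N(\lambda)=\mathcal U(\mathfrak g_{\mathbb C})\otimes_{\mathcal U(\mathfrak k_{\mathbb C}+\mathfrak p^+)}F(\lambda)$. In a unitary module, a root vector $Y$ and a vector $v$ of weight $\nu$ satisfy
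$$\|Y^*.v\|^2=\|Y.v\|^2+\nu([Y,Y^*])\|v\|^2. \tag{1.1}$$

**Remark I.1.** We use the following known facts.

(a) The map $\lambda\mapsto[\pi_\lambda]$ is a bijection from a closed set $HW\subseteq i\mathfrak t^*$ onto $\hat S$, and $L(\lambda)$ is a dense space of analytic vectors in the space $\mathcal H_\lambda$ of $\pi_\lambda$. If $G$ is simply connected, every unitary $L(\lambda)$ occurs ([Ne99, Ch. X, XI], [Kr00, Sect. II]).

(b) The absolute values are $\alpha(g\,\mathrm{Exp}(iX))=e^{\sup\langle C,X\rangle}$, where $C\subseteq\mathfrak g^*$ is closed, convex and invariant with limit cone $-W^\star$. The set $\hat S_\alpha$ corresponds to $HW_\alpha=\{\lambda\in HW: i\lambda\in C\}$ ([Kr00, Lemma II.19]).

(c) $C_h^*(S,\alpha)$ is CCR ([Ne99, Th. XI.6.6]) and is a quotient of $C^*(G)$ ([Ne08, Sect. 6]). Thus $\hat S_\alpha$ is closed in $\hat G$ and $\mathcal T_{hk}^\alpha=\mathcal T_G^\alpha$.

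(d) $\hat G$ is second countable. We have $[\pi_n]\to[\pi]$ if and only if one, equivalently every, normalized positive definite function of $\pi$ is a locally uniform limit of such functions of the $\pi_n$ ([Dix82, Sect. 3.4, 18.1]). ∎

We write $\lambda_n\rightsquigarrow\mu$ for $[\pi_{\lambda_n}]\to[\pi_\mu]$ in $\hat G$. The arrow $\to$ between weights means euclidean convergence.

**Lemma I.2.** *Let $M$ be a unitary weight module in which, for every $c\in\mathbb R$, the weight spaces with $\nu(iX_0)\ge c$ span a finite dimensional space. Then $M$ is an orthogonal sum of modules $L(\mu)$. The multiplicity of $L(\mu)$ is the dimension of the space of primitive vectors of weight $\mu$, and it is determined by the formal character $\mathrm{ch}\,M$.*

**Proof.** Submodules are graded by weights, so they have orthogonal complements. Every non-zero submodule contains a primitive vector. Such a vector generates an indecomposable, hence irreducible, submodule. The characters $\mathrm{ch}\,L(\mu)$ form a unitriangular system. ∎

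### Almost primitive vectors

Choose a basis $(H_j)$ of $i\mathfrak t$ and a basis $(Y_k)$ of $\mathfrak n^+$ consisting of root vectors. For $\mu\in i\mathfrak t^*$ and $\lambda\in HW$ put
$$q_\mu(v)=\sum_j\|(H_j-\mu(H_j)).v\|^2+\sum_k\|Y_k.v\|^2,\qquad e_\mu(\lambda)=\inf_{v\in L(\lambda),\,\|v\|=1}q_\mu(v).$$
The form $q_\mu$ is additive over the weight components of any smooth vector. The infimum may therefore be taken over weight vectors, or over all smooth vectors.

Unit weight vectors $v_n\in L(\lambda_n)$ are called *almost primitive of weight $\mu$* if $q_\mu(v_n)\to0$. They exist if and only if $e_\mu(\lambda_n)\to0$.

**Theorem I.3.** *Let $\lambda_n\in HW$ and $\mu\in i\mathfrak t^*$. Then $e_\mu(\lambda_n)\to0$ if and only if $\mu\in HW$ and $\lambda_n\rightsquigarrow\mu$.*

**Proof.** Let $(v_n)$ be almost primitive of weight $\mu$, and put $\varphi_n(g)=\langle\pi_{\lambda_n}(g)v_n,v_n\rangle$. By (1.1), $\|X.v_n\|$ is bounded for each $X\in\mathfrak g$, so the $\varphi_n$ are equicontinuous. Let $\varphi$ be the locally uniform limit of a subsequence, with GNS representation $\pi$ and cyclic vector $v$.

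Denote left invariant vector fields by $L_X$. Since $|L_Y\varphi_n|\le\|Y.v_n\|$, and similarly for $L_H-\mu(H)$, we have in the sense of distributions
$$L_Y\varphi=0\quad(Y\in\mathfrak n^+),\qquad L_H\varphi=\mu(H)\varphi\quad(H\in\mathfrak t).$$
By left translation and uniform approximation, all functions $g\mapsto\langle\pi(g)v,w\rangle$ satisfy these equations. The system has analytic coefficients, and it is elliptic because $\mathfrak g_{\mathbb C}=\mathfrak n^++\mathfrak t_{\mathbb C}+\overline{\mathfrak n^+}$. Hence $v$ is an analytic vector, and it is primitive of weight $\mu$.

It follows that $\mathcal U(\mathfrak g_{\mathbb C}).v\cong L(\mu)$ is dense. So $\mu\in HW$, and $\varphi$ is the coefficient of a unit highest weight vector $v_\mu$ of $\pi_\mu$. This limit does not depend on the subsequence, and therefore $\lambda_n\rightsquigarrow\mu$.

Conversely, let $u_n\in\mathcal H_{\lambda_n}$ be unit vectors whose coefficients converge to that of $v_\mu$. For $f\in C_c^\infty(G)$, the numbers $q_\mu(\pi_{\lambda_n}(f)u_n)$ and $\|\pi_{\lambda_n}(f)u_n\|^2$ are integrals of these coefficients against fixed test functions. Thus, whenever $\pi_\mu(f)v_\mu\neq0$,
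$$\limsup_n e_\mu(\lambda_n)\le q_\mu(\pi_\mu(f)v_\mu)\,\|\pi_\mu(f)v_\mu\|^{-2}.$$
As $f$ runs through a Dirac sequence, the right side tends to $q_\mu(v_\mu)=0$. ∎

In particular, $\lambda_n\to\mu$ implies $\lambda_n\rightsquigarrow\mu$.

**Lemma I.4.** *Suppose $\lambda_n\rightsquigarrow\mu$. If all $\lambda_n$ lie in one $HW_\alpha$, or if $\mathfrak g$ is reductive, then $(\lambda_n)$ is bounded.*

**Proof.** Take almost primitive vectors $v_n$, of weights $\mu_n\to\mu$. In the first case, $\lambda_n(iX_0)\ge\mu_n(iX_0)$ is bounded below. Also $\lambda_n(iX)\le\sup\langle C,X\rangle$ is bounded above, uniformly for $X$ near $X_0$. This bounds $\lambda_n$.

In the second case, take the Casimir element of an invariant form that is positive definite on $i\mathfrak t$. Evaluating it on $v_n$, with suitably normalized $Y_k$, gives
$$\|\lambda_n+\rho\|^2=\|\mu_n+\rho\|^2+2\sum_k\pm\|Y_k.v_n\|^2 .$$
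The right side is bounded. ∎

### Limit characters

For $\beta\in Q$ put $m_\lambda(\beta)=\dim L(\lambda)^{\lambda-\beta}\le\dim\mathcal U(\mathfrak n^-)^{-\beta}$. Call $(\lambda_n)$ *stable* if $\lambda_n\to\lambda$ and each $m_{\lambda_n}(\beta)$ is eventually equal to some $m(\beta)$. Every bounded sequence has a stable subsequence.

**Theorem I.5.** *For a stable sequence there are unique $k_\mu\in\mathbb N_0$, $\mu\in HW$, with*
$$\sum_{\beta\in Q}m(\beta)e^{\lambda-\beta}=\sum_\mu k_\mu\,\mathrm{ch}\,L(\mu),$$
*and $k_\lambda=1$. If $k_\mu>0$, then $\lambda_n\rightsquigarrow\mu$. There are no other cluster points in $\hat S$.*

**Proof.** For each $\beta$ and all large $n$, identify $L(\lambda_n)^{\lambda_n-\beta}$ isometrically with $M_\beta=\mathbb C^{m(\beta)}$. Let $Y$ be a root vector for $\delta\in\Delta^+$. Let $b_n(\beta)$ be its norm on $L(\lambda_n)^{\lambda_n-\beta}$, which is $0$ for $\beta\notin Q$. Taking adjoints and using (1.1), we obtain
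$$b_n(\beta)^2\le b_n(\beta-\delta)^2+|(\lambda_n-\beta+\delta)([Y,Y^*])|.$$
By induction, $b_n(\beta)$ is bounded in $n$.

Every subsequence therefore has a further subsequence along which all matrices of all elements of $\mathfrak g_{\mathbb C}$ converge. The limits make $M=\bigoplus M_\beta$ a unitary module whose character is the left side of the asserted identity. By Lemma I.2, $M=\bigoplus k_\mu L(\mu)$, with multiplicities independent of the subsequence.

A primitive unit vector of $M$ of weight $\mu$ is almost primitive along the subsequence. By Theorem I.3, $k_\mu>0$ thus implies $\mu\in HW$ and $\lambda_n\rightsquigarrow\mu$.

Conversely, suppose a subsequence carries almost primitive vectors of weights $\lambda_n-\beta_n\to\mu$. The $\beta_n$ are bounded, so they take finitely many values. Along a further subsequence the vectors converge to a primitive unit vector of weight $\mu$ in a limit module $M$. Hence $k_\mu>0$. ∎

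## II. Reductive groups

### The first reduction point

In this subsection $\mathfrak g$ is simple and hermitian. Let $\gamma_1$ be the highest root, normalized by $(\gamma_1,\gamma_1)=2$. Let $\gamma_{i+1}$ be the highest non-compact root strongly orthogonal to $\gamma_1,\dots,\gamma_i$. This gives long roots $\gamma_1,\dots,\gamma_r$. Put $\eta_q=\gamma_1+\dots+\gamma_q$ and $\gamma_{r+1}=0$.

Let $\zeta$ be orthogonal to the compact roots, with $(\zeta,\gamma_1)=1$. Write $\rho=\rho_{\mathfrak k}+\rho_{\mathfrak p}$, and write $x^+$ for the $\Delta_{\mathfrak k}^+$-dominant conjugate of $x$ under the Weyl group of $\mathfrak k$.

**Remark II.1.** We quote four classical results.

(a) The $\Delta_{\mathfrak k}^+$-dominant integral weights form a locally finite union of lines parallel to $\zeta$. Each line has a *first reduction point* $\lambda$: the module $N(\lambda-t\zeta)$ is irreducible and unitary for $t>0$, the module $N(\lambda)$ is reducible, and $L(\lambda)$ is unitary. Only finitely many $L(\lambda+t\zeta)$ with $t>0$ are unitary ([EHW83], [Ja83]). We call the weights $\lambda-t\zeta$, $t>0$, *regular*.

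(b) If $L(\lambda)$ is unitary, its $\mathfrak k$-types $F(\nu)$ satisfy $\|\nu+\rho\|\ge\|\lambda+\rho\|$ ([EHW83, Prop. 3.9]).

(c) We have $\mathrm{Sym}(\mathfrak p^-)=\bigoplus_\eta F(\eta)^*$, where $\eta$ runs through $\sum_q\mathbb N_0\eta_q$ ([Sc69]). The module $F(\lambda)\otimes F(\eta)^*$ contains $F((\lambda-\eta)^+)$ exactly once, and every other constituent $F(\nu)$ has $\|\nu+\rho\|>\|(\lambda-\eta)^++\rho\|$ ([PRV67]; see [PPST23, Sect. 1, 2]).

(d) Project the roots orthogonally onto the span of the $\gamma_i$. The non-zero projections of the positive compact roots are $\frac12(\gamma_i-\gamma_j)$, $1\le i<j\le r+1$. The corresponding set $A_{ij}$ of roots has $a\ge1$ elements if $j\le r$, and $b\geq 0$ elements if $j=r+1$. The positive non-compact roots project to $\gamma_i$, $\frac12(\gamma_i+\gamma_j)$ and $\frac12\gamma_i$, with multiplicities $1$, $a$ and $b$ ([Mo64]). ∎

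At a unitary reduction point, the maximal submodule of $N(\lambda)$ is known to be generated by one $\mathfrak k$-type [DES91]. We need that it is irreducible at the first reduction point. For scalar $\lambda$ this is contained in [FK90]. Knowing no reference for the general case, we give a uniform proof.

**Theorem II.2.** *Let $\lambda$ be a first reduction point, and let $p$ be the number of $i\le r$ with $(\lambda,\gamma_i)=(\lambda,\gamma_1)$. Put*
$$\lambda'=(\lambda-\gamma_1-\dots-\gamma_p)^+ .$$
*Then $\mathrm{ch}\,N(\lambda)=\mathrm{ch}\,L(\lambda)+\mathrm{ch}\,L(\lambda')$.*

**Proof.** Put $D(\eta)=\|(\lambda-\eta)^++\rho\|^2-\|\lambda+\rho\|^2$. Applying Remark II.1(b) to $N(\lambda-t\zeta)$ and letting $t\downarrow0$ gives $D\ge0$.

Every composition factor $L(\nu)$ of $N(\lambda)$ contributes a $\mathfrak k$-type $F(\nu)$ with $\|\nu+\rho\|=\|\lambda+\rho\|$. By Remark II.1(c), the composition factors are therefore among the $L((\lambda-\eta)^+)$ with $D(\eta)=0$, and each $\eta$ contributes at most once. Since $N(\lambda)$ is reducible, it suffices to show that $D(\eta)=0$ and $\eta\ne0$ force $\eta=\eta_p$.

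*Step 1: reduction to the $\eta_q$.* Use $2(x^+,\rho_{\mathfrak k})=\sum_{\delta\in\Delta_{\mathfrak k}^+}|(x,\delta)|$ and $|x-y|=x+y-2\min\{x,y\}$. This gives
$$D(\eta)=\|\eta\|^2-2(\lambda+\rho_{\mathfrak p}-\rho_{\mathfrak k},\eta)-2\sum_{\delta\in\Delta_{\mathfrak k}^+}\min\{(\lambda,\delta),(\eta,\delta)\}. \tag{2.1}$$
For $x\ge0$ the function $y\mapsto\min\{x,y\}$ is subadditive on $[0,\infty[$. Hence
$$D(\eta+\tilde\eta)\ge D(\eta)+D(\tilde\eta)+2(\eta,\tilde\eta)>0\qquad(\eta,\tilde\eta\neq0).$$
So only the $\eta_q$ can be non-trivial zeros of $D$.

Put $l_i=(\lambda,\gamma_i)$ and $c_{ij}=\sum_{\delta\in A_{ij}}\min\{1,(\lambda,\delta)\}$. By Remark II.1(d), we have $(2\rho_{\mathfrak p},\eta_q)=q(2+a(r-1)+b)$ and $(2\rho_{\mathfrak k},\eta_q)=aq(r-q)+bq$. So (2.1) becomes
$$d_q:=\frac{D(\eta_q)}{2q}=-\frac1q\sum_{i\le q}l_i-\frac a2(q-1)-\frac1q\sum_{i\le q<j\le r+1}c_{ij}. \tag{2.2}$$

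*Step 2: the numbers $c_{ij}$.* For $j\le r$, the map $\theta\mapsto\tilde\theta=\gamma_i-\gamma_j-\theta=-s_{\gamma_i}s_{\gamma_j}\theta$ is an involution of $A_{ij}$. If $\theta$ is long, then $\tilde\theta\perp\theta$. If $\theta$ is short, then $\theta=\tilde\theta=\frac12(\gamma_i-\gamma_j)$. In both cases
$$l_i-l_j=(\lambda,\theta)+(\lambda,\tilde\theta)\in\mathbb N_0 .$$
Thus $l_1=\dots=l_p$, and $l_j\le l_1-1$ for $p<j\le r$. Pairing $\theta$ with $\tilde\theta$ gives
$$c_{1j}=0\quad(1<j\le p),\qquad c_{1j}\ge a/2\quad(p<j\le r). \tag{2.3}$$

Now let $1<i<j\le r+1$ and choose $\theta\in A_{1i}$. Put $w=s_\theta s_{\tilde\theta}$ if $\theta$ is long, and $w=s_\theta$ if it is short. For $\delta\in A_{ij}$ we have $(\delta,\theta)+(\delta,\tilde\theta)=-1$, whence $w\delta\in\{\delta+\theta,\delta+\tilde\theta\}$. So $w$ maps $A_{ij}$ bijectively onto $A_{1j}$. Moreover $(\lambda,w\delta)\ge(\lambda,\delta)$, with equality if $i\le p$. Therefore
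$$c_{ij}\le c_{1j},\quad\text{with equality if } i\le p. \tag{2.4}$$

*Step 3: comparison.* For $q\le p$, (2.2)–(2.4) give
$$d_q=-l_1-\frac a2(q-1)-\sum_{j>p}c_{1j},$$
which is strictly decreasing in $q$. For $q>p$ they give
$$d_q-d_p\ \ge\ \frac{q-p}{q}-\frac a2(q-p)+\sum_{p<j\le q}c_{1j}\ >\ 0 .$$
Hence $d_q>d_p\ge0$ for every $q\ne p$. ∎

By Theorem I.5, applied to $\lambda-\zeta/n$, the module $L(\lambda')$ is unitary. For a unitary highest weight $\tau$ and $\varepsilon>0$, put
$$U_\varepsilon(\tau)=\{\sigma:\|\sigma-\tau\|<\varepsilon\}\ \cup\bigcup_{\lambda'=\tau}\{\lambda-t\zeta:0<t<\varepsilon\}.$$
The union runs over the first reduction points $\lambda$ with $\lambda'=\tau$. There are finitely many, since $\|\lambda+\rho\|=\|\tau+\rho\|$.

### The topology in the reductive case

Let $\mathfrak g=\mathfrak c\oplus\mathfrak s_1\oplus\dots\oplus\mathfrak s_m$, where $\mathfrak c$ is a compact Lie algebra (which includes the center) and the $\mathfrak s_j$ are hermitian simple. Write weights accordingly as $\sigma=(\sigma^0,\sigma^1,\dots,\sigma^m)$.

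**Theorem II.3.** *For $\sigma_n,\tau\in HW$, we have $\sigma_n\rightsquigarrow\tau$ if and only if $\sigma_n^0\to\tau^0$ and, for all $j\ge1$ and $\varepsilon>0$, the weight $\sigma_n^j$ lies eventually in $U_\varepsilon(\tau^j)$.*

**Proof.** For a basis of $i\mathfrak t$ adapted to the decomposition, $e_\tau(\sigma)=\sum_je_{\tau^j}(\sigma^j)$. By Theorem I.3 we may treat the summands separately and take $G$ simply connected. By Lemma I.4, both conditions imply boundedness. It is therefore enough to compare them on subsequences with $\sigma_n\to\lambda$.

For $\mathfrak c$, the function $\sigma\mapsto m_\sigma$ is locally constant. By Theorem I.5, $\lambda$ is the only limit.

For $\mathfrak s_j$, Remark II.1(a) allows us to assume that the sequence is constant or consists of regular weights. The limit character is then $\mathrm{ch}\,L(\lambda)$ or $\mathrm{ch}\,N(\lambda)$, respectively. By Theorems I.5 and II.2, the limit set is $\{\lambda,\lambda'\}$ if the $\sigma_n$ are regular and $\lambda$ is a first reduction point. In all other cases it is $\{\lambda\}$. This is the asserted condition. ∎

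## III. The dual of $S$ in general

### The metaplectic factorization

By [Ne99, Ch. VII], $\mathfrak g=\mathfrak u\rtimes\mathfrak l$, where $\mathfrak u$ is the nilradical and $\mathfrak l$ is reductive in $\mathfrak g$. With $\mathfrak z$ the center of $\mathfrak g$, we have
$$\mathfrak t=\mathfrak z\oplus\mathfrak t_{\mathfrak l},\qquad\mathfrak u=\mathfrak z\oplus V,\qquad V=[\mathfrak l,\mathfrak u]=[\mathfrak t,\mathfrak u].$$
Further, $\mathfrak l=\mathfrak c\oplus\mathfrak s$ with $\mathfrak c\subseteq\mathfrak k$ and $\mathfrak s=\bigoplus\mathfrak s_j$ as in Theorem II.3. We apply the preceding results to the simply connected group of $\mathfrak l$, and write $L_{\mathfrak l}(\sigma)$ for its modules.

For an $\mathfrak l$-submodule $U\subseteq V$ put $U^\pm=U_{\mathbb C}\cap\mathfrak n^\pm$. These spaces are $\mathfrak k$-invariant. Fix a $\mathfrak k$-invariant scalar product on $V^+$.

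For $z\in i\mathfrak z^*$ define $\omega_z(A,B)=z(\mathrm{pr}_{\mathfrak z}[A,B])$ and $h_z(A,B)=\omega_z(A,B^*)$. Suppose $h_z\ge0$ on $V^+$. Let $\mathcal F(U,z)=\mathrm{Sym}(U^-/\mathrm{rad})$ be the Fock module of the relations $[A,B]=\omega_z(A,B)$ on $U_{\mathbb C}$, where rad is the radical of $\omega_z$ on $U$.

The algebra $\mathfrak l$ acts unitarily on $\mathcal F(U,z)$ by the oscillator representation. The vacuum $\Omega$ is primitive of weight $-\kappa(U,z)$, where $\kappa(U,z)$ is half the sum of the weights of $U^+/\mathrm{rad}$.

The following is Neeb's factorization ([Ne99, Ch. IX]). We recall the argument, as we do not assume $[V,V]\subseteq\mathfrak z$.

**Lemma III.1.** *Let $\lambda\in HW$ and $z=\lambda|_{\mathfrak z}$. Then $h_z\ge0$ on $V^+$, and*
$$L(\lambda)\cong\mathcal F(V,z)\otimes L_{\mathfrak l}(\sigma),\qquad\sigma=\lambda|_{\mathfrak t_{\mathfrak l}}+\kappa(V,z),$$
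*where $L_{\mathfrak l}(\sigma)$ is unitary and $\mathfrak u$ acts on the first factor. Replacing $L_{\mathfrak l}(\sigma)$ by any unitary $L_{\mathfrak l}(\tau)$ gives again a unitary highest weight module. If $[V,V]\subseteq\mathfrak z$, the last assertion holds for every $z$ with $h_z\ge0$ on $V^+$.*

**Proof.** Evaluation on the highest weight vector gives $h_z\ge0$. If $Y\in\mathfrak n^+$ is a root vector and $[Y,Y^*]$ acts trivially, then $Y$ acts as a normal and locally nilpotent operator. So $Y$ and $Y^*$ act trivially.

Let $\mathfrak u^k$ be the lower central series. Suppose $k\ge2$ and $\mathfrak u^{k+1}$ acts by scalars. Then $[\mathfrak u^k,\mathfrak u^k]\subseteq\mathfrak u^{k+2}$ acts trivially. Hence so does $\mathfrak u^k\cap V$, and $\mathfrak u^k$ acts by scalars. By descending induction, $[A,B]$ acts as $\omega_z(A,B)$ for $A,B\in V$. The radical of $\omega_z$ acts trivially, by the first observation.

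Thus $L(\lambda)$ is a module for a Weyl algebra with locally nilpotent annihilation operators. It is therefore $\mathcal F(V,z)\otimes L_0$, where $L_0$ is its vacuum space. The given action of $\mathfrak l$ minus the oscillator action commutes with the Weyl algebra, and makes $L_0$ a unitary highest weight module. Reversing the construction gives the remaining assertions. ∎

From now on we write $\lambda=(z,\sigma)$. Let $Z=\sum_\gamma H_\gamma$ be the sum of the coroots of the positive non-compact roots of $\mathfrak s$.

**Lemma III.2.** *Let $N_{\mathfrak s}$ be the number operator of the tensor factor $\mathcal F([\mathfrak s,U],z)$ of $\mathcal F(U,z)$. If $L_{\mathfrak l}(\sigma)$ is unitary, then $N_{\mathfrak s}\le-Z$ on $\mathcal F(U,z)\otimes L_{\mathfrak l}(\sigma)$.*

**Proof.** Choose a root vector $P$ for $\gamma$ with $[P,P^*]=-H_\gamma$. It acts locally nilpotently on $L_{\mathfrak l}(\sigma)$, so (1.1) gives $H_\gamma\le0$ there.

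Divide $U$ by its radical. Then $h_z$ is an invariant hermitian form on $U_{\mathbb C}$, positive definite on $U^+$ and negative definite on $U^-$. Consider a string $A_k=(\mathrm{ad}\,P^*)^kA_0$, $0\le k\le d$, generated by a weight vector with $[P,A_0]=0$ and $[H_\gamma,A_0]=dA_0$. Invariance gives
$$h_z(A_k,A_k)=-k(d-k+1)\,h_z(A_{k-1},A_{k-1}).$$
So the $A_k$ lie alternately in $U^+$ and $U^-$. On the other hand, their weights decrease on $iX_0$. Hence $d\le1$, and if $d=1$ then $A_0\in U^+$ and $A_1\in U^-$.

Consequently $H_\gamma$ has only the eigenvalues $0$ and $1$ on $U^+$, and its kernel is annihilated by $P$ and $P^*$. These root vectors generate $\mathfrak s_{\mathbb C}$ as $\gamma$ varies. Therefore $Z\ge0$ on $U^+$ and $Z\ge1$ on $[\mathfrak s,U]^+$. The assertion follows by computing the weights of monomials. ∎

**Definition III.3.** (The degenerating part) Let $z_n\to z$, with $h_{z_n}\geq 0$ on $V^+$. Let $R$ be the radical of $\omega_z$, and choose an $\mathfrak l$-invariant complement $V'$.

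For large $n$ the forms $h_{z_n}$ are uniformly positive on $V'^+$. Hence $V=V'\oplus R_n$, where $R_n$ is the $\omega_{z_n}$-orthogonal space of $V'$. It is the graph of a map $R\to V'$ which tends to $0$, so
$$\|h_{z_n}|_{R_n^+}\|\to0. \tag{3.1}$$
Put $\mathcal F_n=\mathcal F(R_n,z_n)$. Then $\mathcal F(V,z_n)=\mathcal F(V',z_n)\otimes\mathcal F_n$, and the first factor has the same $\mathfrak t_{\mathfrak l}$-character as $\mathcal F(V,z)$.

Let $(A_i)$ be an orthonormal basis of the space of $\mathfrak s$-fixed vectors in $R_n^+$. Define the operator
$$E_n=\sum_iA_i^*A_i\quad\text{on }\mathcal F_n .$$
It commutes with $\mathfrak l$ and is diagonalizable. Its eigenvalues are the $\mathbb N_0$-linear combinations of the eigenvalues of $h_{z_n}$ on that space. ∎

### The main results

**Theorem III.4.** (The topology of $\hat S$) *Let $\lambda_n=(z_n,\sigma_n)$ and $\mu=(z,\tau)$ belong to $HW$. Then $[\pi_{\lambda_n}]\to[\pi_\mu]$ in $\hat G$ if and only if $z_n\to z$ and, for large $n$, there are irreducible $\mathfrak l$-submodules*
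$$L_{\mathfrak l}(\tau_n)\subseteq\ker(E_n-\varepsilon_n)\otimes L_{\mathfrak l}(\sigma_n)$$
*such that $\varepsilon_n\to0$ and $\tau_n\rightsquigarrow\tau$. The last condition is made explicit in Theorem II.3.*

**Proof.** When $z_n\to z$, we write $L(\lambda_n)=\mathcal F(V',z_n)\otimes M_n$ with $M_n=\mathcal F_n\otimes L_{\mathfrak l}(\sigma_n)$.

Suppose the conditions hold. By Theorem I.3 there are vectors $w_n\in L_{\mathfrak l}(\tau_n)$ that are almost primitive for $\mathfrak l$, of weight $\tau$. The weights of $v_n=\Omega\otimes w_n$ converge to $\mu$. The $v_n$ are annihilated by $V'^+$, and $\|Y.v_n\|\to0$ for $Y\in\mathfrak n^+\cap\mathfrak l_{\mathbb C}$.

It remains to consider a unit vector $A\in R_n^+$. If $A$ is $\mathfrak s$-fixed, then $\|A.w_n\|^2\le\varepsilon_n$. If $A\in[\mathfrak s,R_n]^+$, then Lemma III.2 and (3.1) give, uniformly in $A$,
$$\|A.w_n\|^2\le h_{z_n}(A,A)\langle N_{\mathfrak s}w_n,w_n\rangle\le h_{z_n}(A,A)\langle-Z.w_n,w_n\rangle\to0 .$$
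The projections of $V^+$ onto these three subspaces are bounded uniformly in $n$. So $(v_n)$ is almost primitive of weight $\mu$, and $\lambda_n\rightsquigarrow\mu$.

Conversely, let $v_n\in L(\lambda_n)$ be almost primitive of weight $\mu$. Restricting their weights to $\mathfrak z$ gives $z_n\to z$. The sum $\sum B^*B$ over an orthonormal basis of $V'^+$ dominates a fixed positive multiple of the number operator of $\mathcal F(V',z_n)$. Hence
$$v_n=\Omega\otimes w_n+v_n',\qquad v_n'\perp\Omega\otimes M_n,\qquad\|v_n'\|\to0 .$$
The $w_n$ are weight vectors whose weights tend to $\tau$. For a positive root vector $Y$ of $\mathfrak l$ and $w\in M_n$ we have
$$\langle Y.v_n,\Omega\otimes w\rangle=\langle Y.w_n,w\rangle+\langle v_n',(Y^*.\Omega)\otimes w\rangle .$$
By (1.1), $\|Y^*.\Omega\|$ does not depend on $n$. Therefore $\|Y.w_n\|\to0$. Also $\langle E_nw_n,w_n\rangle\le\langle E_nv_n,v_n\rangle\to0$. Thus
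$$q_\tau(w_n)+\langle E_nw_n,w_n\rangle\to0,\qquad\|w_n\|\to1 .$$

By Lemma I.2, $M_n$ is an orthogonal sum of irreducible $\mathfrak l$-modules, each contained in an eigenspace of $E_n$. The quadratic form just displayed is additive over this sum. We can therefore choose summands $L_{\mathfrak l}(\tau_n)$, with eigenvalues $\varepsilon_n$, such that $e_\tau(\tau_n)+\varepsilon_n\to0$. Theorem I.3 gives $\tau_n\rightsquigarrow\tau$. ∎

On $\hat S_\alpha$ the operators $E_n$ play no role, and the whole limit set can be written down. Call a sequence $\lambda_n=(z_n,\sigma_n)$ *normal* if:

* $z_n\to z$ and $\sigma_n\to\sigma_\infty$;
* $\mathrm{ch}\,\mathcal F_n$ is independent of $n$;
* for each $j\ge1$, the sequence $(\sigma_n^j)$ is constant or consists of regular weights.

Put $M^j=L(\sigma_\infty^j)\oplus L((\sigma_\infty^j)')$ if $j\geq1$, the $\sigma_n^j$ are regular, and $\sigma_\infty^j$ is a first reduction point. Otherwise put $M^j=L(\sigma_\infty^j)$. Let $M=\bigotimes_{j=0}^mM^j$.

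**Theorem III.5.** (The topology of $\hat S_\alpha$) *Let $G$ and $\alpha$ be arbitrary.*

(i) *A $\mathcal T_{hk}^\alpha$-convergent sequence in $HW_\alpha$ is bounded, and every bounded sequence has a normal subsequence.*

(ii) *For a normal sequence in $HW_\alpha$, every $\mathcal T_{hk}^\alpha$-cluster point is a limit, and the set of limits is*
$$\{(z,\tau):L_{\mathfrak l}(\tau)\text{ occurs in }\mathcal F_1\otimes M\}.$$
*It is a single point if and only if $\mathcal F_1=\mathbb C$ and $M$ is irreducible.*

**Proof.** (i) The first assertion is Lemma I.4. For the second, note that $\mathrm{ch}\,\mathcal F_n$ and $\kappa(V,z_n)$ take finitely many values, and use Remark II.1(a).

(ii) By Lemma III.1, Definition III.3 and Theorem II.2, the sequence is stable, and its limit character is that of $\mathcal F(V,z)\otimes\mathcal F_1\otimes M$. Decompose $\mathcal F_1\otimes M$ by Lemma I.2. A summand $L_{\mathfrak l}(\tau)$ contributes $\mathrm{ch}\,L(z,\tau)$, by Lemma III.1. Theorem I.5 and Remark I.1(c) now give the limit set.

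The top summand occurs exactly once. So the limit is unique precisely when $\mathcal F_1\otimes M$ is irreducible. If $\mathcal F_1\neq\mathbb C$, this fails, because $\mathcal F_1$ splits into its even and odd parts. ∎

### Separation and continuous trace

**Theorem III.6.** *For arbitrary $G$ and $\alpha$, the following are equivalent.*

1. $\mathcal T_{hk}^\alpha=\mathcal T_G^\alpha=\mathcal T_e^\alpha$.
2. *$\hat S_\alpha$ is Hausdorff.*
3. *$C_h^*(S,\alpha)$ has continuous trace.*
4. *The function $\lambda\mapsto e^{-\lambda}\mathrm{ch}\,L(\lambda)$ is locally constant on $HW_\alpha$.*
5. *The rank of $h_z$ is locally constant on $HW_\alpha$, and for each $j\ge1$ the set of $(z,\sigma)\in HW_\alpha$ for which $\sigma^j$ is a first reduction point is open in $HW_\alpha$.*

*In (4) and (5), $HW_\alpha$ carries the euclidean topology.*

**Proof.** The rank of $h_z$ on each weight space is lower semicontinuous. If the total rank is locally constant, then so are the weights of $V^+/\mathrm{rad}$. In that case $\sigma$ depends continuously on $\lambda$.

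(2)⇒(5): If the rank is not locally constant, there is a normal sequence in $HW_\alpha$ with $\mathcal F_1\ne\mathbb C$. If the rank is locally constant but the second condition fails, there is one with $M$ reducible. In either case Theorem III.5 gives two distinct limits.

(5)⇒(4): Near any point of $HW_\alpha$, each $\sigma^j$ with $j\geq1$ is constant or stays regular. Now apply Lemma III.1.

(4)⇒(1): Euclidean convergence always implies $\rightsquigarrow$. Conversely, let $\lambda_n\rightsquigarrow\mu$ in $HW_\alpha$. The sequence is bounded. A subsequence with $\lambda_n\to\lambda$ is stable with limit character $\mathrm{ch}\,L(\lambda)$, so $\mu=\lambda$ by Theorem I.5. Hence $\lambda_n\to\mu$.

(4)⇒(3): The image $x$ of $\mathrm{Exp}(iX_0)$ in $C_h^*(S,\alpha)$ is positive, and
$$\mathrm{tr}\,\pi_\lambda(x)=e^{\lambda(iX_0)}\sum_{\beta\in Q}m_\lambda(\beta)e^{-\beta(iX_0)} .$$
This is finite, and it is continuous on $\hat S_\alpha$ by (4) and (1). No irreducible representation annihilates $x$, so $x$ generates a dense ideal.

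Finally, (1)⇒(2) is clear, and (3)⇒(2) is [Dix82, 4.5.3]. ∎

**Corollary III.7.** (i) *If $\alpha$ is generic, then (1)–(5) hold, whether or not $\mathrm{Ad}(G)$ is closed.*

(ii) *If $G$ is simply connected and $W$ contains no affine line, then (1)–(5) hold only if $\alpha$ is generic.*

**Proof.** (i) The function $\lambda\mapsto e^{-\lambda}\mathrm{ch}\,N(\lambda)$ is locally constant.

(ii) Suppose a root vector $Y\neq0$ had $[Y,Y^*]=0$. Then $t\mapsto e^{t\,\mathrm{ad}(Y+\overline Y)}X_0$ would be an affine line in $W$. So $[Y,Y^*]\ne0$, and the induction in Lemma III.1 shows that $[V,V]\subseteq\mathfrak z$.

By averaging, choose a $\mathfrak k$-fixed $f$ in the interior of $W^\star$, and put $\xi=if$. For a root vector $0\ne Y\in\mathfrak p^+$ we have $0\neq i[Y,Y^*]\in C_{\min}\subseteq\overline W$, so $\xi([Y,Y^*])>0$. Thus $h_{\xi|_{\mathfrak z}}$ is positive definite on $V^+$, and $\xi$ restricts to a negative multiple of $\zeta$ on each $\mathfrak s_j$.

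Let $\lambda\in HW_\alpha$ and $\lambda_t=\lambda+t\xi$. Then $i\lambda_t\in C$ for $t\ge0$. For $t>0$ the form $h_{z_t}$ is positive definite on $V^+$, and $\kappa(V,z_t)$ is a fixed functional vanishing on $\mathfrak t\cap[\mathfrak k,\mathfrak k]$. Put $\sigma_t=\lambda_t|_{\mathfrak t_{\mathfrak l}}+\kappa(V,z_t)$. Let $t_0\ge0$ be minimal such that all $\sigma_t^j$, $j\geq1$, are regular for $t>t_0$.

By Lemma III.1, for $t>t_0$ we have $\lambda_t\in HW_\alpha$ and $\mathrm{ch}\,L(\lambda_t)=\mathrm{ch}\,N(\lambda_t)$. Since $HW_\alpha$ is closed, (4) extends this to $t=t_0$. If $t_0>0$, some $\sigma_{t_0}^j$ is a first reduction point, which contradicts this equality. Hence $t_0=0$ and $L(\lambda)=N(\lambda)$. ∎

Now let $G$ be simply connected and hermitian simple. Since $i\zeta\in W^\star$, the set $HW_\alpha$ is a locally finite union of isolated points and of closed rays in the direction $-\zeta$. Put $\Pi_\lambda=\pi_\lambda\oplus\pi_{\lambda'}$ if $\lambda$ is a first reduction point, and $\Pi_\lambda=\pi_\lambda$ otherwise. The next result extends [Kr00, Cor. II.30] to non-generic $\alpha$ for these groups.

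**Corollary III.8.** *The Hilbert spaces of the $\Pi_\lambda$ can be identified along each ray so that $x\mapsto(\Pi_\lambda(x))_\lambda$ is an isomorphism of $C_h^*(S,\alpha)$ onto the following algebra $\mathfrak B$. Its elements are the norm continuous fields $(b_\lambda)$ of compact operators on $HW_\alpha$ which vanish at infinity and satisfy, at every first reduction point $\lambda\in HW_\alpha$,*
$$b_\lambda=b_\lambda|_{\mathcal H_\lambda}\oplus b_{\lambda'}|_{\mathcal H_{\lambda'}}.$$

**Proof.** Let $\lambda$ be the end point of a ray. Realize all $N(\lambda-t\zeta)$, $t>0$, on $\mathrm{Sym}(\mathfrak p^-)\otimes F(\lambda)$. On each weight space, the action of $\mathfrak g$ and the Gram matrix are polynomial in $t$. Conjugation by the positive square roots of the Gram matrices makes the actions unitary for one fixed scalar product.

The new matrix entries are continuous semialgebraic functions of $t$. They are bounded near $0$ by the proof of Theorem I.5, so they converge as $t\downarrow0$. The limit module has the character of $N(\lambda)$, and is therefore the module of $\Pi_\lambda$.

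The underlying vector space is a common core of analytic vectors. By the Trotter–Kato theorem, $\Pi_{\lambda-t\zeta}(g)$ is strongly continuous in $t\ge0$ for each $g\in G$. For $X\in W\cap\mathfrak t$, the operators $\Pi_{\lambda-t\zeta}(\mathrm{Exp}(iX))=e^{-t\zeta(iX)}\Pi_\lambda(\mathrm{Exp}(iX))$ are compact. Every element of $S$ has the form $g\,\mathrm{Exp}(iX)g'$ with such an $X$, so all the fields $(\Pi_\lambda(x))$ are norm continuous.

The set $\{[\pi]:\|\pi(x)\|\ge\varepsilon\}$ is quasi-compact ([Dix82, 3.3.7]), hence bounded by Lemma I.4. So the fields vanish at infinity, and $C_h^*(S,\alpha)$ embeds into $\mathfrak B$.

Every irreducible representation of $\mathfrak B$ occurs in a point evaluation ([Dix82, 2.10.2]), so it is of the form $b\mapsto b_\lambda|_{\mathcal H_\lambda}$. Thus $\mathfrak B$ is CCR, and its irreducible representations restrict to the pairwise inequivalent irreducible representations $\pi_\lambda$. The Stone–Weierstrass theorem for CCR algebras ([Dix82, Sect. 11.1]) gives surjectivity. ∎

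**Example III.9.** (a) Let $G=\widetilde{\mathrm{SL}}(2,\mathbb R)$, with the positive root equal to $2$. Then $HW=\,]-\infty,0]$ and $0'=-2$. The sequence $-1/n$ has exactly the limits $0$ and $-2$ (compare [Kr00, Ex. II.26]).

(b) For the simply connected Jacobi group, $\mathfrak l=\mathfrak{sl}(2,\mathbb R)$ and $V=\mathbb R^2$. If $z_n\downarrow0$, then $\mathcal F_n=L_{\mathfrak l}(-\frac12)\oplus L_{\mathfrak l}(-\frac32)$. The sequence $(z_n,0)$ has the two limits $(0,-\frac12)$ and $(0,-\frac32)$. The sequence $(z_n,-1/n)$ has the same euclidean limit, but its limit set is $\{(0,-\frac12-k):k\in\mathbb N_0\}$.

(c) For the simply connected oscillator group, $\mathfrak l=\mathbb R$, and we normalize the positive root to be $1$. Let $z_n\downarrow0$. Then $E_n$ has the eigenvalue $kz_n$ on the weight $-\frac12-k$. Hence $(z_n,\sigma_n)\rightsquigarrow(0,\tau)$ if and only if there are $k_n\in\mathbb N_0$ with
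$$k_nz_n\to0\qquad\text{and}\qquad\sigma_n-\tfrac12-k_n\to\tau .$$
The sequence $(n^{-2},n+\frac12)$ converges to $(0,\tau)$ for every integer $\tau$, although it meets each $\hat S_\alpha$ in a finite set. So the topology of $\hat S$ is not the inductive limit of the topologies of the $\hat S_\alpha$, and Theorem III.4 does not follow from Theorem III.5. ∎
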